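\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\de{\mathrm{d}}
\def\Tr{\operatorname{Tr}}
\def\op{\mathrm{op}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\bxi{\bar\xi}
\def\by{\bar y}
\def\hm{\hat m}
\def\hq{\hat q}
\def\sP{\mathsf{P}}

\title{The Magnetization of Spherical Spin Glasses to All Orders\\
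in the Replica Symmetric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Montanari and Pham approximated the magnetization of a strictly
replica symmetric spherical spin glass to Euclidean error $N^{-c}$, in
an external field $u$ of norm at most $N^{c_0}$, for small constants
$c,c_0$. We show that the error of their formula is of exact order
$(1+\|u\|^2)N^{-1/2}$ when the cubic interaction is present, so that it
breaks down at $\|u\|\asymp N^{1/4}$. We then remove the assumption that
the field is weak. For deterministic fields up to the macroscopic scale
$\sqrt N$, throughout the strictly replica symmetric phase, the TAP point
plus a cubic correction approximates the magnetization to error
$O(N^{-1/2})$, and this rate is sharp. In the same range we give explicit
approximations whose error is smaller than any prescribed power of $N$.
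\end{abstract}

\tableofcontents

\section{Introduction}

Denote by $\mu_0$ the uniform probability measure on
$S_N=\{\sigma\in\R^N:\|\sigma\|^2=N\}$, and put
$\<x,y\>_N=\<x,y\>/N$ and $\|x\|_N^2=\<x,x\>_N$. A mixture
$\xi(s)=\sum_{p\ge2}\beta_p^2s^p$ defines the Hamiltonian
\[
H=\sum_{p\ge2}H_p,\qquad
H_p(\sigma)=\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N
g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
where the $g_{i_1\dots i_p}$ are independent standard Gaussians. Its
covariance is $N\xi(\<\sigma,\sigma'\>_N)$. For a deterministic field
$u\in\R^N$, the Gibbs measure is
\[
\mu(\de\sigma)=Z^{-1}e^{H(\sigma)+\<u,\sigma\>}\mu_0(\de\sigma).
\]
We write $\mu(\phi)=\int\phi\,\de\mu$, and likewise for other measures.
This paper is about the magnetization $\mu(\sigma)\in\R^N$.

For $\kappa,M>0$, let $\cC(\kappa,M)$ be the class of mixtures with
\begin{equation}\label{eq:RS}
\xi(1+\kappa)\le M,\qquad
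\xi(s)+s+\log(1-s)\le-\kappa s^2\quad(0<s<1).
\end{equation}
These models are strictly replica symmetric in zero field. For them, Huang,
Montanari and Pham \cite[Theorem 2.2]{HMP26} found an explicit vector
$\hm$ such that
\begin{equation}\label{eq:HMP}
\E\|\mu(\sigma)-\hm\|^\alpha=O(N^{-c})\qquad\text{if }\|u\|\le N^{c_0}.
\end{equation}
Here $\alpha\ge2$ is fixed and $c,c_0>0$ are small and unspecified.

The natural range of the problem is much larger, since the model may stay
replica symmetric when $h:=\|u\|_N$ is of order one. Define the recentered
mixtures
\[
\xi_q(x)=\xi\big(q+(1-q)x\big)-\xi(q)-(1-q)\xi'(q)\,x .
\]
Strict replica symmetry in the field $u$ means that there is $q\in[0,1)$ with
\begin{equation}\label{eq:RSfield}
\xi'(q)+h^2=\frac{q}{(1-q)^2},\qquad
\xi_q(x)+x+\log(1-x)\le-\kappa x^2\quad(0<x<1).
\end{equation}
With $\kappa=0$, this is exactly the criterion of
\cite[Proposition 2.1]{Tal06} for the Parisi measure to be $\delta_q$. If
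$\xi\in\cC(\kappa,M)$, then \eqref{eq:RSfield} holds, with $\kappa/2$, for
all sufficiently small $h$.

We prove three results. Theorem~\ref{thm:weak} finds the true error in
\eqref{eq:HMP}, and shows that every $c_0<1/4$ is admissible while $c_0=1/4$
is not. Theorem~\ref{thm:TAP}, our main result, assumes only
\eqref{eq:RSfield} and allows macroscopic fields. It approximates the
magnetization with the sharp error $N^{-1/2}$.
Theorem~\ref{thm:all} continues the approximation to all orders.

\subsection{Related work}

The closest earlier work is \cite{HMP26} and its companion \cite{HMP24}.
The companion introduces the correction $\Delta$ used below. It shows that the
corrected Thouless--Anderson--Palmer (TAP) point \cite{TAP77} has error
$o(1)$ for the random fields generated by stochastic localization, under the
condition $\xi''(s)<(1-s)^{-2}$. That condition implies
\eqref{eq:RSfield} for every $h$, but not conversely. From these two papers we take
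the idea of averaging over the terms of degree at least three with the
quadratic part held fixed, and that of slicing the sphere orthogonally
to the TAP point.

The truncation to typical points is due to Huang and Sellke \cite{HS23}, and
our Lemma~\ref{lem:typical} is the two-replica case of an argument in
\cite[Lemma 4.3]{HMP26}. Contour integrals for quadratic models appear in
\cite{BL16,HMP26}. Recentering at a TAP point is the basis of
\cite{Bol18,Sub18}. The Kac--Rice formula is applied to the TAP free energy
in \cite{FMM21}, and to spherical models with a field in \cite{BCNS22}.

Expansions in the disorder at high temperature go back to \cite{ALR87}.
The algorithms of \cite{BHLLR25,HLMM26} approximate the partition
function to high accuracy in the second moment regime, which is in general
smaller than the replica symmetric phase, and \cite{Wu26} treats weak fields
by a cluster expansion. For the Sherrington--Kirkpatrick model, the
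covariance matrix is compared with its TAP prediction in \cite{DHMR26}.

\section{Main Results}

Throughout, $N$ is large. The norm $\|\cdot\|$ of a tensor is its Euclidean
norm, and $T[A]_i=\sum_{j,k}T_{ijk}A_{jk}$. We write $X=O_*(\eps_N)$ if for
every $D$ there is $C_D$ such that
\[
\PP\big(\|X\|>x\eps_N\big)\le C_D\big(x^{-D}+N^{-D}\big)\qquad\text{for all }x\ge1 .
\]
Such bounds can be added and multiplied. They imply
$\E\|X\|^\alpha\le C_\alpha\eps_N^\alpha$ whenever $1/\eps_N$ and each moment
of $X$ grow at most polynomially.

Let $W=\nabla^2H(0)$ and $T=\nabla^3H(0)$. Let $Q=(z-W)^{-1}$, where
$z>\lambda_{\max}(W)$ solves $\Tr Q+\|Qu\|^2=N$. In this notation, the
vector of \cite{HMP26} is
\[
\hm=Qu+\tfrac12\,QT[Q].
\]

\begin{thm}[Weak fields]\label{thm:weak}
Let $\xi\in\cC(\kappa,M)$ and $\|u\|\le MN^{1/4}$. Then
\begin{equation}\label{eq:weak}
\mu(\sigma)=\hm+\tfrac12\,QT[Qu\otimes Qu]+O_*\big((1+\|u\|)N^{-1/2}\big),
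\end{equation}
and for every $\alpha\ge1$,
\begin{equation}\label{eq:weakmom}
\big(\E\|\mu(\sigma)-\hm\|^\alpha\big)^{1/\alpha}\le C_\alpha(1+\|u\|^2)N^{-1/2}.
\end{equation}
If $\beta_3\ge1/M$, this is sharp: for each $\eps>0$,
\begin{equation}\label{eq:weaklow}
\PP\big(\|\mu(\sigma)-\hm\|\le\eps(1+\|u\|^2)N^{-1/2}\big)\le C\eps^{1/4}+o(1).
\end{equation}
\end{thm}

For stronger fields we expand around a maximizer of the TAP free energy
\[
F(m)=H(m)+\<u,m\>+\frac N2\big[\xi_s(1)+\log(1-s)\big],\qquad s=\|m\|_N^2 .
\]
Given $q$ as in \eqref{eq:RSfield} and a sufficiently small constant
$\delta_0>0$, let $m_*$ maximize $F$ over the shell
$\cA=\{m:|s/q-1|\le\delta_0\}$. Let $W(m)$ and $T(m)$ be the restrictions of
$\nabla^2H(m)$ and $\nabla^3H(m)$ to $m^\perp$. Let $Q(m)=(z-W(m))^{-1}$,
where $z>\lambda_{\max}(W(m))$ solves $\Tr Q(m)=N(1-s)$. As in \cite{HMP24}, put
\[
\Delta(m)=\tfrac12\,Q(m)T(m)[Q(m)] .
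\]

\begin{thm}[General fields]\label{thm:TAP}
Let $0<\xi(1+\kappa)\le M$ and $1\le\|u\|\le M\sqrt N$, and assume
\eqref{eq:RSfield}. Then $\nabla F(m_*)=0$ with probability $1-e^{-cN}$, and
\begin{equation}\label{eq:TAP}
\mu(\sigma)=m_*+\Delta(m_*)+O_*(N^{-1/2}).
\end{equation}
If $\xi'''(q)\ge1/M$, this is sharp: for each $\eps>0$,
\begin{equation}\label{eq:TAPlow}
\PP\big(\|\mu(\sigma)-m_*-\Delta(m_*)\|\le\eps N^{-1/2}\big)\le C\eps^{1/8}+o(1).
\end{equation}
\end{thm}

We now define the higher approximations. In the setting of
Theorem~\ref{thm:weak}, let
\[
V=\sum_{p\ge3}H_p,\qquad v=\sum_{p\ge3}\beta_p^2,\qquad \mathsf B=S_N .
\]
In the setting of Theorem~\ref{thm:TAP}, take $m=m_*$ and $e=m/\|m\|$, and
write $\sigma=\sqrt Nte+y$ with $y\perp e$. Let $V(\sigma)$ be the sum of the
terms of degree at least three in the Taylor series of
$y\mapsto H(\sqrt Nte+y)$, and let
\[
v=v(t)=\sum_{k\ge3}\frac{\xi^{(k)}(t^2)}{k!}(1-t^2)^k,\qquad
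\mathsf B=\{\sigma\in S_N:|\<\sigma-m,e\>|\le\log N\}.
\]
In both cases define Hermite polynomials $E_k$ in $V$, and a measure $\varpi$, by
\begin{equation}\label{eq:Ek}
\sum_{k\ge0}x^kE_k=e^{xV-x^2Nv/2},\qquad
\varpi(\de\sigma)=\one_{\mathsf B}\,e^{H+\<u,\sigma\>-V+Nv/2}\mu_0(\de\sigma).
\end{equation}
We abbreviate $E_{\le K}=\sum_{k\le K}E_k$ and $L=e^{V-Nv/2}$.

\begin{thm}[All orders]\label{thm:all}
In the setting of Theorem~\ref{thm:weak} or of Theorem~\ref{thm:TAP}, for
every fixed $K\ge1$,
\[
\mu(\sigma)=\frac{\varpi(\sigma E_{\le K})}{\varpi(E_{\le K})}+O_*(N^{-K/4}),
\qquad
\frac{Z}{\varpi(E_{\le K})}=1+O_*(N^{-(K+1)/4}).
\]
\end{thm}

The measure $\varpi$ is a quadratic Gibbs measure, or a one-parameter mixture
of such measures. If $\xi$ is a polynomial, then $E_{\le K}$ is a polynomial
in $\sigma$ of bounded degree. By \eqref{eq:contour} below, the approximations
are then given by one- or two-dimensional integrals of finite Wick sums.

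\begin{rmk}[Uniformity and scope]
For weak fields the constants depend only on $\kappa,M$ and the parameters
$\alpha,D,K$. For general fields they may also depend on $\xi$ and
$\delta_0$, but not on $u$. The two settings together therefore cover every
$\|u\|\le M\sqrt N$ satisfying \eqref{eq:RSfield}. We do not treat the phase
boundary $\kappa=0$, or fields that depend on the disorder, such as those of
\cite{HMP24}.
\end{rmk}

\subsection{Overview of the proof}

Section~\ref{sec:quad} views a quadratic Gibbs measure as a Gaussian measure
conditioned to lie on the sphere, and compares the moments of the two.
Section~\ref{sec:chaos} shows that the Wiener chaos expansion in $V$ is
valid to every order under \eqref{eq:RS}. Only two replicas are needed,
because hypercontractivity supplies the higher moments of each term.
Section~\ref{sec:weak} evaluates the first terms. The lower bounds come from
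a third-order term that cannot cancel.

Section~\ref{sec:macro} treats general fields. A Kac--Rice estimate, accurate up
to a constant factor, allows us to condition on a given point being
critical for $F$. We then show from \eqref{eq:RSfield} alone that the Gibbs
measure concentrates on the slices near that point. Those slices are
weak-field models, and the TAP equation centers their distribution
to within $N^{-1/2}$.

\subsection{Standard inputs}

We use the following known results. Below, $\eta>0$ is an arbitrary constant
and the exponent $c$ in $e^{-cN}$ may depend on it.

\medskip\noindent\textbf{(I1) GOE matrices} \cite{AGZ10,PS11,Sch05}.
Let $G$ be symmetric of size $N$ or $N-1$, with independent centered
Gaussian entries of variance $(1+\delta_{ij})/N$. Then
$\|G\|_\op\le2+\eta$ with probability $1-e^{-cN}$. If $\ell$ is smooth and
$\ell(0)$ and its derivatives are bounded, then
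$\Tr\ell(G)-N\int\ell\,\de\rho_{\rm sc}$ has bounded mean and bounded
sub-Gaussian norm. Here $\rho_{\rm sc}$ is the semicircle law. For $0\le a<1$,
\begin{equation}\label{eq:sc}
\int\frac{\de\rho_{\rm sc}}{1+a-\sqrt a\,x}=1,\quad
\int\frac{x\,\de\rho_{\rm sc}}{1+a-\sqrt a\,x}=\sqrt a,\quad
\int\log(1+a-\sqrt a\,x)\,\de\rho_{\rm sc}=\frac a2 .
\end{equation}

\noindent\textbf{(I2) Derivatives} \cite{BSZ20}.
The event $\cR$ that $\|\nabla^jH(x)\|_\op\le CN^{1-j/2}$ for all
$\|x\|_N\le1$ and $0\le j\le5$ has probability $1-e^{-cN}$. This follows
from the usual net bound on the operator norms of the coupling tensors.

\medskip\noindent\textbf{(I3) Free energy and ground state.}
Let $\xi(1+\kappa)\le M$ and $\|f\|_N\le M$, and let $x$ lie in a compact subset
of $[0,1)$. The Crisanti--Sommers formula \cite{Tal06,Che13}, tested at
$\delta_x$, gives with probability $1-e^{-cN}$
\[
\frac1N\log\int e^{H+\<f,\sigma\>}\de\mu_0\le
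\frac12\Big[\xi(1)-\xi(x)+(1-x)\|f\|_N^2+\frac x{1-x}+\log(1-x)\Big]+\eta .
\]
If $\xi'(1)+\|f\|_N^2\ge\xi''(1)$, then with probability $1-e^{-cN}$ the
maximum of $(H+\<f,\cdot\>)/N$ on $S_N$ is within $\eta$ of
$(\xi'(1)+\|f\|_N^2)^{1/2}$ \cite[Proposition 1]{CS17}. The probability bounds
come from Gaussian concentration. Both statements are uniform in $(\xi,f)$,
because the class is compact and the two expected values are equicontinuous
in $(\beta_p)_p$ and $\|f\|_N$.

\medskip\noindent\textbf{(I4) Gaussian polynomials.}
If $P$ is a vector-valued polynomial of degree at most $d$ in Gaussian
variables, then $\|P\|_{L^\alpha}\le C_{\alpha,d}\|P\|_{L^2}$ \cite{Jan97}.
Also $\PP(\|P\|\le\eps\|P\|_{L^2})\le C_d\eps^{1/d}$, by \cite{CW01} applied
to $\|P\|^2$.

\section{Quadratic Hamiltonians}\label{sec:quad}

For a symmetric matrix $W$ and $f\in\R^N$, let
\[
\nu(\de y)=Z_2^{-1}e^{\<f,y\>+\frac12\<y,Wy\>}\mu_0(\de y)
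\]
be the quadratic Gibbs measure, and set
\[
\cG(z)=\frac N2(z-1)-\frac12\log\det(z-W)+\frac12\<f,(z-W)^{-1}f\> .
\]
Let $z_*>\lambda_{\max}(W)$ minimize $\cG$, and put $Q=(z_*-W)^{-1}$ and
$\by=Qf$. Then $\Tr Q+\|\by\|^2=N$. We call $(W,f)$ \emph{regular} if
$C_0^{-1}\preceq Q\preceq C_0$ for a fixed constant $C_0$. Let
$\Gamma=\cN(\by,Q)$. The overlap of two replicas is denoted by $R=\<y,y'\>_N$.

\begin{lem}\label{lem:quad}
Let $(W,f)$ be regular.
\begin{enumerate}
\item[(a)] $Z_2=(1+O(N^{-1/2}))\sqrt{N/(2\cG''(z_*))}\;e^{\cG(z_*)}$.
\end{enumerate}
Suppose also that $\|f\|\le MN^{1/4}$. Put $A=1+\|f\|$, and let $d_l=N^{l/4}$ for
even $l$ and $d_l=AN^{(l-1)/4}$ for odd $l$. Then:
\begin{enumerate}
\item[(b)] $\|\nu(y^{\otimes l})\|\le C_ld_l$ and
$\|\nu(y^{\otimes l})-\Gamma(y^{\otimes l})\|\le C_lN^{-1/2}d_l$.
\item[(c)] $\nu^{\otimes2}(e^{c_1NR^2})\le C$ for a constant $c_1>0$.
\end{enumerate}
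\end{lem}

\begin{proof}
The measure $\nu$ is $\Gamma$ conditioned on $\|y\|^2=N$. If $p$ is the
density of $\|y\|^2$ at $N$ under $\Gamma$, polar coordinates and Stirling's
formula give $Z_2=(1+O(1/N))\,2\sqrt{\pi N}\,p\,e^{\cG(z_*)}$. Let
\[
\chi(\theta)=\Gamma\big(e^{-i\theta(\|y\|^2-N)/2}\big)
=e^{\cG(z_*+i\theta)-\cG(z_*)},\qquad Q_\theta=(z_*+i\theta-W)^{-1}.
\]
Fourier inversion gives, for every polynomial $\phi$,
\begin{equation}\label{eq:contour}
p=\frac1{4\pi}\int\chi(\theta)\,\de\theta,\qquad
\nu(\phi)=\frac{\int\chi(\theta)\,\Gamma^\theta(\phi)\,\de\theta}{\int\chi(\theta)\,\de\theta},
\end{equation}
where $\Gamma^\theta(\phi)$ is computed by Wick's formula with mean
$Q_\theta f$ and covariance $Q_\theta$.

Since $\operatorname{Re}Q_\theta\preceq Q$, we have
$|\chi(\theta)|\le(1+c\theta^2)^{-N/4}$. Since $\|\by\|^2\le N$, we have
$\cG''(z_*)\asymp N$ and
$\log\chi(\theta)=-\cG''(z_*)\theta^2/2+O(N|\theta|^3)$. Splitting the
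integral at $|\theta|=N^{-1/3}$ shows that
$\int\chi=(1+O(N^{-1/2}))\sqrt{2\pi/\cG''(z_*)}$. This proves (a).

The tensor $\Gamma^\theta(y^{\otimes l})$ is a finite sum of tensor products of
$j$ copies of $Q_\theta$ and $l-2j$ copies of $Q_\theta f$. Each has norm at
most $CN^{j/2}\|f\|^{l-2j}\le Cd_l$. As $\|Q_\theta-Q\|_\op\le C|\theta|$,
telescoping gives
$\|\Gamma^\theta(y^{\otimes l})-\Gamma(y^{\otimes l})\|\le C|\theta|d_l$.
Now (b) follows from \eqref{eq:contour} and $\int|\theta\chi|\le C/N$.

The bound on $|\chi|$ holds for any value of the mean. Hence, after tilting
$\Gamma$ by $e^{\<b,y\>}$, the density of $\|y\|^2$ is at most
$CN^{-1/2}\le C'p$. Therefore
\[
\nu(e^{\<b,y\>})\le C\,\Gamma(e^{\<b,y\>})\le Ce^{\<b,\by\>+C\|b\|^2}\qquad(b\in\R^N).
\]
Apply this in $y$ and then in $y'$. Since $\|\by\|^2\le C\sqrt N$, we obtain
$\nu^{\otimes2}(e^{x\sqrt NR})\le Ce^{Cx^2}$ for all real $x$, which gives (c).
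\end{proof}

\begin{lem}\label{lem:regular}
Let $\xi\in\cC(\kappa,M)$, $W=\nabla^2H(0)$ and $\|f\|\le MN^{1/4}$. For each
$\eta>0$, with probability $1-e^{-cN}$, the pair $(W,f)$ is regular, with
$C_0$ depending only on $\kappa$, and $Z_2\ge e^{N(\beta_2^2/2-\eta)}$.
\end{lem}

\begin{proof}
We have $W=\sqrt a\,G$ with $a=2\beta_2^2\le1-2\kappa$, so $1+a$ is separated
from the spectral edge $2\sqrt a$. Near $z=1+a$, the field contributes
$O(\sqrt N)$ to $\cG$ and $\cG'$. By (I1) and \eqref{eq:sc}, with probability
$1-e^{-cN}$, $z_*$ is as close as we wish to $1+a$, and $\cG(z_*)/N$ to $a/4$.
Now use Lemma~\ref{lem:quad}(a).
\end{proof}

\section{Restricted partition functions and the chaos expansion}\label{sec:chaos}

Here $W=\nabla^2H(0)$, $V=\sum_{p\ge3}H_p$ and
$\zeta(s)=\sum_{p\ge3}\beta_p^2s^p$, and $E_k$ is given by \eqref{eq:Ek} with
$v=\zeta(1)$. Thus $E_k$ belongs to the $k$th Wiener chaos of $V$, and
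\begin{equation}\label{eq:orth}
\E\,E_k(\sigma)E_l(\sigma')=\one_{k=l}\,\frac{(N\zeta(R))^k}{k!}.
\end{equation}
The following is the main technical result of the section.

\begin{ppn}\label{ppn:chaos}
Let $\xi\in\cC(\kappa,M)$ and $\|f\|\le MN^{1/4}$. Let $\phi$ be a
vector-valued function on $S_N$, possibly depending on $W$, with
$\|\phi\|\le1$. Then for every $K\ge0$,
\[
\E\,\big\|\nu\big(\phi\,(L-E_{\le K})\big)\big\|\le C_KN^{-(K+1)/4}.
\]
\end{ppn}

\subsection{Slices and typical points}

Fix a subspace of dimension $d\in\{1,2\}$. Write $\sigma=\sqrt N\mathsf v+y$
with $\mathsf v$ in the subspace and $y$ orthogonal to it. The part of
$H(\sigma)$ of degree $k$ in $y$ is called \emph{sector} $k$. Expanding the
covariance of $H$ shows that the sectors are independent, and that sector $k$
has covariance
\begin{equation}\label{eq:sector}
\frac N{k!}\,\xi^{(k)}(\<\mathsf v,\mathsf v'\>)\,\<y,y'\>_N^k .
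\end{equation}
A \emph{slice} is the set of $\sigma\in S_N$ with a given $\mathsf v$. Put
$\rho=\|\mathsf v\|^2$. After rescaling the slice to $S_{N-d}$, the sectors
$k\ge2$ form a model with mixture $\frac N{N-d}\xi_\rho$.

Suppose that on this slice the sectors $0$ and $1$ are replaced by
$NU+\<f,y\>$, with $U$ and $\|f\|_N$ bounded and independent of the other
sectors. Define the \emph{slice free energy} as $\frac12\log(1-\rho)$ plus
$\frac1N\log$ of the average Gibbs weight on the slice. Apply (I3) with
$s'=\rho+(1-\rho)x$. With probability $1-e^{-cN}$, the slice free energy is
at most $\eta$ plus
\begin{equation}\label{eq:Phi}
\Phi(U,f,\rho,s'):=U+\frac12\Big[\xi(1)-\xi(s')+(1-s')\big(\|f\|_N^2-\xi'(\rho)\big)
+\frac{s'-\rho}{1-s'}+\log(1-s')\Big].
\end{equation}
On $\cR$, such bounds can be integrated over $\mathsf v$ at the cost of another $\eta$.
Indeed, the density of $\mathsf v$ is at most $CN(1-\rho)^{(N-d-2)/2}$, so
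slices with $\rho$ near $1$ are negligible. On the remaining ones the slice
free energy is Lipschitz in $\mathsf v$, so a union bound over a finite net
suffices.

\begin{lem}[Typical points]\label{lem:typical}
Let $\xi\in\cC(\kappa,M)$ and $\cL(\sigma)=e^{H(\sigma)-N\xi(1)/2}$. For each
small $\delta>0$ there is $c_2>0$ such that the set
\[
\cT=\Big\{\sigma\in S_N:\int_{|\<\sigma,\sigma''\>_N|>\delta}
\cL(\sigma'')\,\mu_0(\de\sigma'')\le e^{-c_2N}\Big\}
\]
satisfies, for all $\sigma,\sigma'$ with overlap $|R|\le\delta$,
\[
\E\big[\cL(\sigma)\one_{\sigma\notin\cT}\big]\le e^{-c_2N},\qquad
\E\big[\cL(\sigma)\cL(\sigma')\one_{\sigma\notin\cT}\big]\le e^{N\xi(R)-c_2N}.
\]
\end{lem}

\begin{proof}
We have $\E\,\cL(\sigma)\cL(\sigma')=e^{N\xi(R)}$. Tilting by
$\cL(\sigma)\cL(\sigma')$ adds $N\xi(r_1)+N\xi(r_2)$ to $H(\sigma'')$, where
$r_1,r_2$ are the overlaps of $\sigma''$ with $\sigma,\sigma'$. Slice along
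$\operatorname{span}(\sigma,\sigma')$ and let $r=\|\mathsf v\|$. Then
$|r_i|\le r$ and $r_1^2+r_2^2\le(1+\delta)r^2$, so
\[
\xi(r_1)+\xi(r_2)\le(1+\delta)\xi(r).
\]
For the untilted Hamiltonian, $U$ and $\|f\|_N^2-\xi'(r^2)$ are smaller than
any fixed constant with probability $1-e^{-cN}$. Take $s'=r$ in
\eqref{eq:Phi}, which corresponds to $x=r/(1+r)\le1/2$. Up to an
arbitrarily small error, the tilted slice free energy is at most
\[
\frac12\big[\xi(1)+\xi(r)+r+\log(1-r)\big]+\delta\xi(r)
\le\frac{\xi(1)}2-\frac\kappa2r^2+\delta Mr^2 .
\]
If $|r_1|>\delta$ and $\delta\le\kappa/(4M)$, this is at most
$\xi(1)/2-\kappa\delta^2/4$. Integrating over slices shows that
$\sigma\in\cT$ with tilted probability $1-e^{-c_2N}$. This is the second
bound. The first follows in the same way, with the term $\xi(r_2)$ omitted.
\end{proof}

\subsection{Proof of Proposition \ref{ppn:chaos}}

Choose $\delta$ small enough for Lemma~\ref{lem:typical}, and so that for $|R|\le\delta$
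\[
|\zeta(R)|\le c_1R^2/2,\qquad \xi(R)+\tfrac12\log(1-R^2)\le0 .
\]
Let $\Omega$ be the event of Lemma~\ref{lem:regular} with $\eta=c_2/8$. It
depends only on $W$, and on it
\begin{equation}\label{eq:dom}
L\,\de\nu\le e^{2\eta N}\cL\,\de\mu_0 .
\end{equation}
Write $P=E_{\le K}$, and use primes for functions of the second replica. We
have $\E L=1$, $\E P^2\le N^C$ and $\E[LP'^2]\le N^C$. The last bound holds
because, under the tilt by $L$, the variable $V'$ is Gaussian with mean and
variance $O(N)$. In particular $\Omega^c$ contributes at most $N^Ce^{-cN}$. By
\eqref{eq:dom} and Lemma~\ref{lem:typical},
\begin{equation}\label{eq:atyp}
\E\,\one_\Omega\,\nu(L\one_{\cT^c})\le e^{-c_2N/2}.
\end{equation}
It therefore suffices to show that
\[
\E\,\one_\Omega\,\nu^{\otimes2}\big[\<\phi,\phi'\>(L\one_\cT-P)(L'\one'_\cT-P')\big]
\le CN^{-(K+1)/2}.
\]

First consider $|R|>\delta$. By \eqref{eq:dom} and the definition of $\cT$,
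the term containing $LL'$ is at most $e^{(2\eta-c_2)N}\nu(L)$, whose
expectation is exponentially small. The other three terms have conditional
expectation, given $W$, at most $N^C\nu^{\otimes2}(|R|>\delta)$. This is
exponentially small by Lemma~\ref{lem:quad}(c).

On $|R|\le\delta$ we remove the two indicators. By symmetry, the cost is at most
\[
2\,\E\,\one_\Omega\,\nu^{\otimes2}\big[\one_{|R|\le\delta}\,L\one_{\cT^c}(L'+|P'|)\big].
\]
By \eqref{eq:dom} and Lemma~\ref{lem:typical}, the part with $L'$ is at most
\[
2e^{(4\eta-c_2)N}\int_{|R|\le\delta}e^{N\xi(R)}\de\mu_0^{\otimes2}\le C\sqrt N\,e^{-c_2N/2}.
\]
The part with $|P'|$ is exponentially small by Cauchy--Schwarz and \eqref{eq:atyp}.

By \eqref{eq:orth}, the conditional expectation of what remains is
\[
\nu^{\otimes2}\Big[\one_{|R|\le\delta}\<\phi,\phi'\>\sum_{k>K}\frac{(N\zeta(R))^k}{k!}\Big]
\le C\,\nu^{\otimes2}\Big[(N|R|^3)^{K+1}e^{c_1NR^2/2}\Big]\le CN^{-(K+1)/2},
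\]
again by Lemma~\ref{lem:quad}(c). \qed

\section{Magnetization in a weak field: Proof of Theorem \ref{thm:weak}}\label{sec:weak}

For a fixed regular pair $(W,f)$, we write $X=O_2(\eps)$ if the $L^2$ norm of $X$
with respect to $V$ is at most $C\eps$. For polynomials of bounded degree,
(I4) upgrades this to all moments, so these bounds can be multiplied.
Let $\sP_3$ be the projection onto the third Wiener chaos, let
$\Gamma_0=\cN(0,Q)$, and define
\[
\Delta=\tfrac12QT[Q],\qquad \Delta'=\tfrac12QT[\by\otimes\by],\qquad
\Theta=\sP_3\Big[\tfrac16\Gamma_0(yH_3^3)-\tfrac12\Delta\,\Gamma_0(H_3^2)\Big].
\]

\begin{lem}\label{lem:terms}
Let $\xi\in\cC(\kappa,M)$, let $(W,f)$ be regular with $\|f\|\le MN^{1/4}$, and
put $A=1+\|f\|$. For fixed $k\ge0$ and $K\ge1$:
\begin{enumerate}
\item[(a)] $\nu(E_k)=O_2(N^{-k/4})$ and $\nu((y-\by)E_k)=O_2(N^{-(k-1)/4})$.
\item[(b)] $\nu(E_{\le K})=1+O_2(AN^{-1/2})$ and
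$\nu((y-\by)E_{\le K})=\Delta+\Delta'+O_2(AN^{-1/2})$.
\item[(c)] $\Delta=O_2(1)$, $\;\|\Delta'\|_{L^2}\asymp\beta_3\|f\|^2N^{-1/2}$, and
$\|\Theta\|_{L^2}\asymp\beta_3^3N^{-1/2}$.
\item[(d)] $\sP_3\,\nu((y-\by-\Delta)E_{\le3})=\Theta+O_2(A^2N^{-3/4})$.
\end{enumerate}
\end{lem}

We first deduce the theorems, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:weak}, and of Theorem \ref{thm:all} for weak fields]
Take $f=u$. Then $\mu=L\nu/\nu(L)$, $\;\varpi=Z\nu/\nu(L)$ and $\hm=\by+\Delta$.
Given $D$, Proposition~\ref{ppn:chaos} and Markov's inequality provide $K'$
such that, with probability $1-CN^{-D}$, replacing $L$ by $E_{\le K'}$ changes
$\nu(L)$ and $\nu((y-\by)L)$ by at most $N^{-D}$. The terms with $K<k\le K'$
are controlled by Lemmas~\ref{lem:regular} and \ref{lem:terms}(a). Hence
\begin{equation}\label{eq:remainder}
\nu(L-E_{\le K})=O_*(N^{-(K+1)/4}),\qquad
\nu\big((y-\by)(L-E_{\le K})\big)=O_*(N^{-K/4}).
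\end{equation}
Now $\mu(\sigma)-\by=\nu((y-\by)L)/\nu(L)$. By parts (b) and (c) of the lemma,
the numerator is $O_*(1)$ and the denominator is $1+O_*(AN^{-1/2})$. This
gives Theorem~\ref{thm:all} and, with $K=2$, also \eqref{eq:weak}. The bound
\eqref{eq:weakmom} follows from part (c), since $\|Q\|_\op\le N$ and
$\|\by\|\le\sqrt N$ always hold, so that $\hm$ has polynomially bounded moments.

For the lower bound, let $P=\nu((y-\hm)E_{\le3})$, a polynomial of degree four in
$V$. By \eqref{eq:remainder},
\[
\nu(L)\,(\mu(\sigma)-\hm)=P+O_*(N^{-3/4}).
\]
By (b), $P=\Delta'+O_2(AN^{-1/2})$. So if $\|u\|$ exceeds a large constant,
(c) gives $\|P\|_{L^2}\ge cA^2N^{-1/2}$. For smaller $\|u\|$, the same
bound follows from $\|P\|_{L^2}\ge\|\sP_3P\|_{L^2}$, (c) and (d). The
small-ball estimate in (I4) now gives \eqref{eq:weaklow}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:terms}]
For $j\in\{0,1\}$, \eqref{eq:orth} gives
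\begin{equation}\label{eq:norms}
\|\nu(y^{\otimes j}E_k)\|_{L^2}^2=\frac{N^{j+k}}{k!}\,\nu^{\otimes2}\big(R^j\zeta(R)^k\big).
\end{equation}
By Lemma~\ref{lem:quad}, $\nu^{\otimes2}(|R|^l)\le CN^{-l/2}$ for all $l$, and
\begin{equation}\label{eq:odd}
0\le\nu^{\otimes2}(R^l)=N^{-l}\|\nu(y^{\otimes l})\|^2\le CA^2N^{-(l+1)/2}\qquad\text{for odd }l .
\end{equation}
Part (a) follows from the first bound, $|\zeta(R)|\le C|R|^3$ and $\|\by\|\le CN^{1/4}$.

\emph{Part (b).} Put $H_{\ge4}=V-H_3$. In \eqref{eq:norms} and its analogue
for $H_{\ge4}$, the leading powers of $R$ for $\nu(E_1)$, $\nu(yH_{\ge4})$ and
$\nu(yE_2)$ are $3$, $5$ and $7$. By \eqref{eq:odd}, each of these three
terms is $O_2(AN^{-1/2})$. Both $\nu(H_{\ge4})$ and $\nu(E_2)$ are
$O_2(N^{-1/2})$, so their products with $\by$ are $O_2(AN^{-1/2})$. The terms
with $k\ge3$ are covered by (a), and $\nu(y)-\by$ by Lemma~\ref{lem:quad}(b).

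Only $\nu((y-\by)H_3)$ remains. Since
$H_3=\beta_3N^{-1}\<g,y^{\otimes3}\>$, Lemma~\ref{lem:quad}(b) shows that
replacing $\nu$ by $\Gamma$ costs $O_2(N^{-3/2}(d_4+Ad_3))=O_2(N^{-1/2})$.
Gaussian integration by parts gives
\[
\Gamma((y-\by)H_3)=Q\,\Gamma(\nabla H_3)=\Delta+\Delta'.
\]

\emph{Part (c).} We have $\|\Delta\|_{L^2}\le CN^{-1}\|Q\|^2\le C$. Also
$\Delta'=Q\nabla H_3(\by)$, and the covariance matrix of $\nabla H_3(\by)$ lies
between $3\beta_3^2\|\by\|_N^4I$ and $9\beta_3^2\|\by\|_N^4I$.

For $\Theta$, expand $\Gamma_0(yH_3^3)$ by Wick's formula. It is a sum over
the pairings $\mathfrak p$ of ten indices, namely the index of $y$ and three
triples. Each pairing gives a tensor $Q_{\mathfrak p}$, which is a product of five
copies of $Q$. As $\Delta=\Gamma_0(yH_3)$, the second term in $\Theta$ removes
exactly those pairings in which the index of $y$ and one triple are paired
among themselves. The remaining set $\mathfrak P$ is nonempty and invariant
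under permutations of the triples. Hence
\[
\|\Theta\|_{L^2}^2=\frac{\beta_3^6}{6N^6}\Big\|\sum_{\mathfrak p\in\mathfrak P}Q_{\mathfrak p}\Big\|^2 .
\]
Each $\<Q_{\mathfrak p},Q_{\mathfrak p'}\>$ is a product of traces of powers of $Q$, and so is
positive. The squared norm is therefore of order $\|Q\|^{10}\asymp N^5$.

\emph{Part (d).} The left side equals
$\nu(yE_3)-\by\,\nu(E_3)-\sP_3[\Delta\,\nu(E_2)]$, and the middle term is
$O_2(AN^{-3/4})$. Replace $V$ by $H_3$ in $\nu(yE_3)$ and $\nu(E_2)$. The
squared error is given by \eqref{eq:norms} with $\zeta(R)^k$ replaced by
$\zeta(R)^k-\beta_3^{2k}R^{3k}$, and is $O(N^{-3/2})$ in both cases. Next, for even
$l$, Lemma~\ref{lem:quad}(b) and Wick's formula give
\[
\|\nu(y^{\otimes l})-\Gamma_0(y^{\otimes l})\|\le CA^2N^{l/4-1/2}.
\]
Using $l=10$ and $l=6$, we may replace $\nu$ by $\Gamma_0$ at cost
$O_2(A^2/N)$. The resulting expression is $\Theta$.
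\end{proof}

\section{Magnetization in a general field: Proof of Theorem \ref{thm:TAP}}\label{sec:macro}

Put $\bxi(s)=\xi(s)+h^2s$ and $\hq=q/(1-q)$. For $m\in\cA$ and $s=\|m\|_N^2$, let
\[
a=(1-s)^2\xi''(s),\qquad \lambda=\frac{1+a}{1-s},\qquad Y=\frac{(1-s)^2\bxi'(s)}{s}.
\]
Then $\nabla F(m)=\nabla H(m)+u-\lambda m$. By \eqref{eq:RSfield}, $Y=1$ and
$a\le1-2\kappa$ at $s=q$. Since $\xi'(q)\le q\xi''(q)$, we get
$2\kappa q\le(1-q)^2h^2\le q$. Thus $c/N\le q\le1-c$ and $h^2\asymp q$.
Moreover
\[
s\,\partial_s\log Y=\frac aY-1-\frac{2s}{1-s},
\]
which is bounded on $\cA$. So if $\delta_0$ is small, then throughout $\cA$ the
quantity $Y$ is close to $1$, $a\le1-\kappa$, and
\begin{equation}\label{eq:Y}
Y-1\text{ has the sign and the order of magnitude of }1-s/q .
\end{equation}

\subsection{Conditioning on the TAP point}

Let $e=m/\|m\|$ and $\gamma=\<u,e\>/\|u\|$, and define
\begin{gather*}
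B=\xi'(s)+s\xi''(s),\qquad \bar B=B+h^2,\qquad
\omega=\frac{\xi'(s)}{\bxi'(s)},\qquad \gamma_*=\frac{h\lambda\sqrt s}{\bar B},\\
X=\frac{1-\gamma^2}{\omega},\qquad w=(\gamma-\gamma_*)\sqrt{\bar B/B}.
\end{gather*}
We call $m$ \emph{central} if $|s/q-1|$, $|X-1|$ and $|w|$ are all at most
$N^{-1/4}$. Let $\PP_m$ be the law of $H$ conditioned on $\nabla F(m)=0$.

\begin{lem}\label{lem:KR}
With probability $1-e^{-cN}$, $m_*$ lies in the interior of $\cA$. For every
jointly measurable family of events $\cB(m)$,
\[
\PP(\cB(m_*))\le Ce^{-c\sqrt N}+C\sup_{m\text{ central}}\PP_m(\cR\cap\cB(m))^{1/2}.
\]
\end{lem}

\begin{proof}
For fixed $s$, the function
$\sigma\mapsto q^{-1}(H(\sqrt s\sigma)+\sqrt s\<u,\sigma\>)$ is a model with
bounded mixture and field. The ground state formula in (I3) applies to it
because $Y>a$. So, with probability $1-e^{-cN}$, the maximum of $F/N$ over
$\|m\|_N^2=s$ is within $\eta q$ of
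\[
\Psi(s)=\sqrt{s\bxi'(s)}+\tfrac12\big[\xi_s(1)+\log(1-s)\big],
\quad\text{where}\quad
\Psi'(s)=\frac{(\sqrt Y-1)(\sqrt Y-a)}{2(1-s)\sqrt Y}.
\]
By \eqref{eq:Y}, $\Psi(q(1\pm\delta_0))\le\Psi(q)-c\delta_0^2q$. This proves the
first claim.

We now count local maxima. The Kac--Rice formula \cite[Theorem 6.4]{AW09}
is an identity between two measures on pairs $(m,H)$, so it holds for measurable
weights. If $\varphi_m$ is the density of $\nabla H(m)$, it gives
\[
\PP(\cB(m_*))\le Ce^{-cN}+\int_\cA\varphi_m(\lambda m-u)\,
\E_m\big[|\det\nabla^2F(m)|\,\one_{\nabla^2F(m)\preceq0}\,\one_{\cR\cap\cB(m)}\big]\de m .
\]
The determinant of a positive semidefinite matrix is at most the product of
the determinants of two complementary diagonal blocks. On $\cR$, the radial
entry of $\nabla^2F(m)$ is bounded. The tangential block of $-\nabla^2F(m)$ is
\[
\lambda-W(m)=\frac{1+a-\sqrt a\,G}{1-s},
\]
where the GOE matrix $G$ is independent of $\nabla H(m)$. Apply (I1) to a
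smooth majorant of $\log|1+a-\sqrt a\,x|$ that agrees with it near $[-2,2]$.
By \eqref{eq:sc} and Cauchy--Schwarz, the expectation above is at most
\[
C(1-s)^{-N}e^{Na/2}\,\PP_m(\cR\cap\cB(m))^{1/2}.
\]
The vector $\nabla H(m)$ has variance $B$ along $e$ and $\xi'(s)\le B$ in the
orthogonal directions. Hence
\[
\varphi_m(\lambda m-u)\le(2\pi\xi'(s))^{-N/2}
\exp\Big\{-\frac{Nh^2(1-\gamma^2)}{2\xi'(s)}-\frac{N(\lambda\sqrt s-h\gamma)^2}{2B}\Big\}.
\]
In the variables $(s,\gamma)$, Lebesgue measure is at most
$CN(2\pi\mathrm es)^{N/2}(1-\gamma^2)^{(N-3)/2}s^{-1}\de s\,\de\gamma$. We multiply
these three bounds and use
\[
\frac{h^2(1-\gamma^2)}{\xi'(s)}=X-1+\gamma^2,\qquad
\gamma^2+\frac{(\lambda\sqrt s-h\gamma)^2}{B}=\frac{(1+a)^2}{Y+a}+w^2 .
\]
The factor multiplying $\PP_m(\cR\cap\cB(m))^{1/2}$ is then at most
\[
CN(X\omega)^{-3/2}\exp\Big\{\frac N2\big[\Sigma+(\log X+1-X)-w^2\big]\Big\}\frac{\de s}s\,\de\gamma,
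\qquad \Sigma=(1+a)\frac{Y-1}{Y+a}-\log Y .
\]
For fixed $a$, the function $\Sigma$ vanishes at $Y=1$ and has derivative
$(Y-1)(a^2-Y)/(Y(Y+a)^2)$. So $\Sigma\le-c(s/q-1)^2$ by \eqref{eq:Y}, and the
factor is dominated by the measure
\[
\mathcal K=CN\omega^{-3/2}
\exp\Big\{-cN\big[(s/q-1)^2+\min(1,(X-1)^2)+w^2\big]\Big\}\frac{\de s}s\,\de\gamma .
\]
Since $s\ge c/N$ and $\xi\ne0$, we have $\omega\ge N^{-C}$. The non-central
points thus have $\mathcal K$-mass at most $Ce^{-c\sqrt N}$.

It remains to show that the central points have bounded mass. If $\beta_2>0$,
or if $q$ is bounded below, then $\omega\ge c$, and it is enough to integrate the
Gaussian factors in $s$ and $w$. Suppose instead that $\beta_2=0$ and $q$ is
small. Then on $\cA$,
\[
\omega\asymp B/\bar B\asymp\omega(q),\quad \omega+|s\,\partial_s\omega|=O(q),\quad
\gamma_*=\sqrt{s/q}+O(q),\quad s\,\partial_s\gamma_*=\gamma_*/2+O(q).
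\]
At central points $\gamma=\sqrt{1-X\omega}\ge1/2$, so we can use the coordinates
$(s,X)$, with $\de\gamma\le\omega\,\de X$. At fixed $X$ we have
$s\,\partial_s(\gamma_*-\gamma)\ge1/4$. The integral of $e^{-cNw^2}$ against
$\de s/s$ is therefore $O(\sqrt{\omega(q)/N})$, and the integral in $X$ is
$O(N^{-1/2})$. The total mass is again $O(1)$.
\end{proof}

From now on we fix a central $m$ and work under $\PP_m$. By
Lemma~\ref{lem:KR}, an $O_*$ estimate that holds on $\cR$, uniformly in $m$,
also holds at $m_*$ under $\PP$. Slice along $e$, and write
\[
H(\sigma)+\<u,\sigma\>=NU_t+\<f_t,y\>+\tfrac12\<y,W_ty\>+V_t(y),
\qquad \sigma=\sqrt Nte+y .
\]
Put $t_0=\sqrt s$ and $\tau=\sqrt N(t-t_0)$, so that $\sigma-m=\tau e+y$. With a dot
for $\partial_t$, the conditioning reads
\begin{equation}\label{eq:pin}
\dot U_{t_0}=\lambda t_0,\qquad f_{t_0}=0 .
\end{equation}
It does not affect the sectors $k\ge2$.

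\subsection{The free energy of a slice}

Let $\cP=\frac12[\bxi(1)-\bxi(q)+\hq+\log(1-q)]$ be the replica symmetric free energy.

\begin{lem}\label{lem:band}
There is $c_3>0$ such that for each $\eta>0$ and $|t|<1$, with
$\PP_m$-probability $1-e^{-cN}$,
\[
\Phi\big(U_t,f_t,t^2,\max(q,t^2)\big)\le\cP-c_3(t-\sqrt q)^2+\eta,
\qquad \Phi(U_{t_0},0,s,s)\ge\cP-\eta .
\]
\end{lem}

\begin{proof}
Gaussian regression and \eqref{eq:sector} give
\begin{align*}
\E_mU_t&=th\gamma+\frac{t\xi'(tt_0)}{B}(\lambda t_0-h\gamma)
=\frac{\lambda t_0}{\bar B}\,t\,\bxi'(tt_0)+O(|w|),\\
\E_m\|f_t\|_N^2&=h^2X\omega\Big(1-\frac{\xi'(tt_0)}{\xi'(s)}\Big)^2
+\frac{N-1}N\Big(\xi'(t^2)-\frac{\xi'(tt_0)^2}{\xi'(s)}\Big)\\
&=\bxi'(t^2)-\frac{\bxi'(tt_0)^2}{\bxi'(s)}+O\big(|X-1|+N^{-1}\big).
\end{align*}
The error terms are uniform because, by Cauchy--Schwarz,
$(t\xi'(tt_0))^2\le\xi(1)B$ and $\xi'(tt_0)^2\le\xi'(1)\xi'(s)$. Set
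\[
b=t/\sqrt q,\qquad g=g(b)=\bxi'(qb)/\bxi'(q).
\]
The function $\bxi'(t\sqrt s)/\sqrt s$ is bounded and Lipschitz in $\log s$
on $\cA$, even for small $q$. Also $\lambda s/\bar B=(1+a)(1-s)/(Y+a)$. As $m$ is central,
we conclude that
\[
\E_mU_t=\hq\,bg+o(1),\qquad
\E_m\|f_t\|_N^2=\bxi'(t^2)-\frac{\hq\,g^2}{1-q}+o(1).
\]
Both variables are within $\eta$ of their means with probability $1-e^{-cN}$.
So, up to an arbitrarily small error, $2(\Phi-\cP)$ equals
\[
\mathsf D=2\hq bg+\bxi(1)-\bxi(s')-\frac{1-s'}{1-q}\,\hq g^2
+\frac{s'-t^2}{1-s'}+\log(1-s')-2\cP,\qquad s'=\max(q,t^2).
\]

If $t^2\le q$, then $\mathsf D=-\hq(g-b)^2$. In particular $\mathsf D=0$ at
$t=\sqrt q$, which gives the second claim by continuity. If $t^2>q$, put
$x=(t^2-q)/(1-q)=\hq(b^2-1)$. Using $\bxi(t^2)-\bxi(q)=\xi_q(x)+\hq x$, we find
\begin{equation}\label{eq:D}
\mathsf D=-(1-x)\hq(g-b)^2+\big[\xi_q(x)+x+\log(1-x)\big]
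+\big[\hq x(2bg-b^2-1)-2\xi_q(x)\big].
\end{equation}
The first bracket is at most $-\kappa x^2$ by \eqref{eq:RSfield}. We claim
that the second is nonpositive. Since $|g(b)|\le g(|b|)$, we may assume $b>1$.
Write $\xi_q(x)=\sum_{j\ge2}\mathsf c_jx^j$, where $\mathsf c_j\ge0$ and
$2\mathsf c_2<1$, and put $x_1=\hq(b-1)$. Then $x=(b+1)x_1$ and
$g=1+\xi_q'(x_1)/\hq$. The second bracket therefore equals
\[
-\hq x(b-1)^2+2x\sum_{j\ge2}\mathsf c_jx_1^{j-1}\big[jb-(b+1)^{j-1}\big].
\]
The terms with $j\ge3$ are nonpositive, and the term $j=2$ is
$2\mathsf c_2\hq x(b-1)^2$. This proves the claim.

Setting $x=0$ when $t^2\le q$, we have shown in all cases that
\[
\mathsf D\le-\kappa x^2-(1-x)\hq(g-b)^2 .
\]
Let $x_0$ be a small constant. If $x\ge x_0$, then
$\mathsf D\le-\kappa x_0^2(t-\sqrt q)^2/4$. If $x\le x_0$, then
$|qb|\le q+x_0$, so between $1$ and $b$ the derivative
$g'=(1-q)^2\xi''(q\,\cdot)$ is at most $1-\kappa$ in absolute value. As
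$g(1)=1$, this gives $|g-b|\ge\kappa|b-1|$, and hence
$\hq(g-b)^2\ge\kappa^2(t-\sqrt q)^2$.
\end{proof}

\subsection{The radial marginal}

Let $\cF$ be the $\sigma$-field generated by the sectors $0,1,2$. On slice $t$,
let $\nu_t$ be the quadratic Gibbs measure of $(W_t,f_t)$, and let
$L_t=e^{V_t-Nv(t)/2}$. Let $\Pi(t)$ be the density of $t$ under the
unnormalized measure $e^{H+\<u,\sigma\>-V+Nv/2}\mu_0$. It is
$\cF$-measurable, $\E_m[L_t\mid\cF]=1$, and
\begin{equation}\label{eq:disint}
Z\,\mu(\phi)=\int_{-1}^1\Pi(t)\,\nu_t(\phi L_t)\,\de t .
\end{equation}
For $t$ near $t_0$, the slice mixture $\frac N{N-1}\xi_{t^2}$ belongs to
$\cC(\kappa/2,2M)$, because $\xi_\rho(x)/x^2$ is Lipschitz in $\rho$. So
Sections~\ref{sec:quad}--\ref{sec:weak} apply to the slice, rescaled to $S_{N-1}$.
We write $Q_t,\by_t,\Delta_t,\Theta_t$ for the resulting objects in the original
coordinates. Thus $Q_t=(z_t-W_t)^{-1}$, where $z_t$ minimizes
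\[
\cG_t(z)=\frac N2(1-t^2)z-\frac12\log\det(z-W_t)+\frac12\<f_t,(z-W_t)^{-1}f_t\> .
\]
In particular $Q_{t_0}=Q(m)$ and $\Delta_{t_0}=\Delta(m)$.

\begin{lem}\label{lem:radial}
For every small $\delta>0$ and every $\eta>0$, there is an event $\cE\in\cF$, with
$\PP_m(\cR\setminus\cE)\le C_DN^{-D}$ for all $D$, on which
$\Pi(t_0)\ge e^{N(\cP-\eta)}$ and the following hold for $|t-t_0|\le\delta$.
\begin{enumerate}
\item[(a)] The slice is regular, $\|Q_t-Q_{t_0}\|_\op\le C|t-t_0|$, and
$\|f_t\|\le C|\tau|$. Moreover $\by_t=\tau\mathsf b+O(\tau^2N^{-1/2})$ for an
$\cF$-measurable vector with $\|\mathsf b\|\le C$.
\item[(b)] $\Pi(t)=\Pi(t_0)\exp\{-\mathsf k\tau^2/2+r(\tau)\}$, where
$\mathsf k\in[c,C]$ and
\[
|r(\tau)|\le CN^{-1/2}(1+\Xi|\tau|+|\tau|^3)\le C'+\mathsf k\tau^2/4
\]
for an $\cF$-measurable variable $\Xi\ge1$ with $\Xi\one_\cE=O_*(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We include in $\cE$ the event that $U_t$, $f_t/\sqrt N$ and $W_t$ are bounded
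together with their first three derivatives, in operator norm for $W_t$. This is implied by $\cR$. We
also include the event of Lemma~\ref{lem:regular} for the slice $t_0$. Then
$\cG_t(z)/N$ has bounded derivatives up to order three in $(t,z)$ near
$(t_0,z_{t_0})$, and it is uniformly convex in $z$. The implicit function
theorem and $f_{t_0}=0$ give (a).

Apply Lemma~\ref{lem:quad}(a) to the rescaled slice. The power of $1-t^2$
produced by the rescaling cancels the density $(1-t^2)^{(N-3)/2}$ of $t$. So,
for a constant $C_N$ independent of $t$,
\begin{equation}\label{eq:Pi}
\Pi(t)=C_N\frac{1+O(N^{-1/2})}{\sqrt{\cG_t''(z_t)}}\,e^{\Lambda(t)},\qquad
\Lambda(t)=NU_t+\frac N2v(t)+\cG_t(z_t).
\end{equation}
Here $\log\cG_t''(z_t)$ is Lipschitz in $t$, and $|\Lambda''|+|\Lambda'''|\le CN$.

\emph{First derivative.} The series for $v'$ telescopes to
$v'(t)=-t(1-t^2)^2\xi'''(t^2)$. By \eqref{eq:pin} and the stationarity of $z_t$,
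\begin{equation}\label{eq:Lprime}
\Lambda'(t_0)=Nt_0(\lambda-z_{t_0})-\frac N2t_0(1-s)^2\xi'''(s)
+\frac12\Tr(Q_{t_0}\dot W_{t_0}).
\end{equation}
By \eqref{eq:sector}, there are independent GOE matrices $G,G'$ with
\[
W_{t_0}=\sqrt{\xi''(s)}\,G,\qquad
\dot W_{t_0}=\frac{t_0\xi'''(s)}{\sqrt{\xi''(s)}}\,G+c'G' .
\]
The two coefficients in $\dot W_{t_0}$ are bounded, as their squares sum to
$\xi'''(s)+s\xi''''(s)$. By (I1) and \eqref{eq:sc},
$\Tr(\lambda-W_{t_0})^{-1}=N(1-s)+O_*(1)$. Hence $z_{t_0}=\lambda+O_*(1/N)$, and then
\[
\Tr(Q_{t_0}G)=N(1-s)^2\sqrt{\xi''(s)}+O_*(1),\qquad \Tr(Q_{t_0}G')=O_*(1).
\]
The terms of order $N$ in \eqref{eq:Lprime} cancel. So
$\Xi:=1+|\Lambda'(t_0)|$ is $O_*(1)$. We include $\{\Xi\le N^{1/4}\}$ in $\cE$.

\emph{Second derivative.} Let $\eta'>0$ be small. By
Lemmas~\ref{lem:regular} and \ref{lem:band}, with probability $1-e^{-cN}$,
\[
\tfrac1N\log\Pi(t_0)\ge\Phi(U_{t_0},0,s,s)-\eta'\ge\cP-2\eta'.
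\]
For an upper bound at $t=t_0\pm\delta_1$, apply (I3) to the quadratic part of
the slice, with $x=(q-t^2)_+/(1-t^2)\le C\delta_1$. The resulting bound on
$\frac1N\log\Pi(t)$ differs from \eqref{eq:Phi} only by the terms of degree at
least three in $\frac12\xi_{t^2}(x)$. By Lemma~\ref{lem:band}, with probability
$1-e^{-cN}$,
\[
\tfrac1N\log\Pi(t_0\pm\delta_1)\le\cP-c_3\delta_1^2+C\delta_1^3+2\eta' .
\]
Add these two bounds, and use \eqref{eq:Pi} and Taylor's formula:
\[
\delta_1^2\,\Lambda''(t_0)/N\le-2c_3\delta_1^2+C\delta_1^3+9\eta' .
\]
Taking $\delta_1$ small and then $\eta'\le\eta/2$ small gives
$\mathsf k:=-\Lambda''(t_0)/N\ge c_3$. We include these events in $\cE$. Part (b)
is now the Taylor expansion of \eqref{eq:Pi}. Its last inequality uses
$\Xi\le N^{1/4}$ and $|\tau|\le\delta\sqrt N$.
\end{proof}

\subsection{Integration over the slices}

\begin{proof}[Proof of Theorem \ref{thm:TAP}, and of Theorem \ref{thm:all} for general fields]
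We work under $\PP_m$, on $\cR\cap\cE$, with $\eta$ much smaller than $c_3\delta^2$.
Let $\pi$ be the probability measure with density proportional to $\Pi(t)$ on
the window $|\tau|\le\log N$. Then
\[
\bar\varpi:=\varpi/\varpi(1)=\int\nu_t\,\pi(\de t).
\]
By Lemma~\ref{lem:radial}(b), the density of $\pi$ in $t$ is at most $C\sqrt N$,
$\;\varpi(1)\ge cN^{-1/2}\Pi(t_0)$, and
\begin{equation}\label{eq:pi}
\int|\tau|^j\,\de\pi\le C_j,\qquad \Big|\int\tau\,\de\pi\Big|\le C\,\Xi\,N^{-1/2}.
\end{equation}
The last bound uses the symmetry of the window and $|e^r-1|\le|r|e^{|r|}$.

\emph{Slices outside the window.} By Lemma~\ref{lem:band} and the discussion
of \eqref{eq:Phi}, the slices with $|t-t_0|>\delta$ contribute at most
$e^{N(\cP-c_3\delta^2/2)}$ to $Z$, except with probability $e^{-cN}$. This is
exponentially smaller than $\varpi(1)$. For the slices with
$\log N<|\tau|\le\delta\sqrt N$, the conditional expectation of the contribution,
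given $\cF$, is at most $Ce^{-c\log^2N}\varpi(1)$. By Markov's inequality and
\eqref{eq:disint}, for every $D$,
\[
\frac Z{\varpi(1)}=\bar\varpi(L)+O_*(N^{-D}),\qquad
\frac Z{\varpi(1)}\,\big(\mu(\sigma)-m\big)=\bar\varpi((\sigma-m)L)+O_*(N^{-D}).
\]

\emph{Slices inside the window.} Here $\|f_t\|\le C\log N$. We apply
Proposition~\ref{ppn:chaos} to each slice, conditionally on the sectors $0$ and
$1$, and integrate using the bound on the density of $\pi$. For
$\phi=1$ and $\phi=\sigma-m$, this gives
\[
\E_m\,\one_\cE\,\big\|\bar\varpi\big(\phi(L-E_{\le K'})\big)\big\|
\le C\sqrt N\log N\cdot N^{-(K'+1)/4}.
\]
For the individual terms, condition on $\cF$ and write
$\sigma-m=(y-\by_t)+(\tau e+\by_t)$, where $\|\tau e+\by_t\|\le C|\tau|$.
Lemma~\ref{lem:terms}(a), Minkowski's inequality and \eqref{eq:pi} give
$\bar\varpi(E_k)=O_2(N^{-k/4})$ and $\bar\varpi((\sigma-m)E_k)=O_2(N^{-(k-1)/4})$.
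Taking $K'$ large, we obtain as in \eqref{eq:remainder}
\begin{equation}\label{eq:remainder2}
\bar\varpi(L-E_{\le K})=O_*(N^{-(K+1)/4}),\qquad
\bar\varpi\big((\sigma-m)(L-E_{\le K})\big)=O_*(N^{-K/4}).
\end{equation}

\emph{The leading terms.} The vectors $\Delta_t$ and $\Theta_t$ are multilinear
in $Q_t$ and in the cubic tensor $T_t$ of the slice. By \eqref{eq:sector},
$T_t-T_{t_0}$ is a tensor of the same kind with scale $O(|t-t_0|)$. Telescoping
in the bounds of Lemma~\ref{lem:terms}(c), and using
Lemma~\ref{lem:radial}(a), we get
\begin{equation}\label{eq:cont}
\Delta_t-\Delta(m)=O_2(|\tau|N^{-1/2}),\qquad
\Theta_t-\Theta_{t_0}=O_2(|\tau|N^{-1}).
\end{equation}
Hence Lemma~\ref{lem:terms}(b),(c) gives, for $K\ge1$,
\begin{align*}
\nu_t(E_{\le K})&=1+O_2\big((1+|\tau|)N^{-1/2}\big),\\
\nu_t((\sigma-m)E_{\le K})&=\tau(e+\mathsf b)+\Delta(m)+O_2\big((1+\tau^2)N^{-1/2}\big).
\end{align*}
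Integrating with \eqref{eq:pi},
\[
\bar\varpi(E_{\le K})=1+O_*(N^{-1/2}),\qquad
\bar\varpi((\sigma-m)E_{\le K})=\Delta(m)+O_*(N^{-1/2}).
\]
Together with \eqref{eq:remainder2} and $\Delta(m)=O_*(1)$, this proves the
estimates of Theorem~\ref{thm:all} and, with $K=2$, the estimate \eqref{eq:TAP},
all under $\PP_m$. Lemma~\ref{lem:KR} transfers them to $m_*$.

\emph{The lower bound.} Let $P=\bar\varpi((\sigma-m-\Delta(m))E_{\le3})$. Given
$\cF$, it is a Gaussian polynomial of degree four, and by \eqref{eq:remainder2},
\[
\big(1+O_*(N^{-1/2})\big)\big(\mu(\sigma)-m-\Delta(m)\big)=P+O_*(N^{-3/4}).
\]
Write $\sigma-m-\Delta(m)=(y-\by_t-\Delta_t)+(\tau e+\by_t)+(\Delta_t-\Delta(m))$.
By Lemma~\ref{lem:terms}(d) and \eqref{eq:cont}, the first summand contributes
$\Theta_{t_0}+O_2(N^{-3/4})$ to $\sP_3P$. The second contributes only through
$\nu_t(E_3)$ and the third only through $\nu_t(E_2)$, so both give $O_2(N^{-3/4})$.
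If $\xi'''(q)\ge1/M$, the cubic coefficient of the slice $t_0$ is bounded
below. Lemma~\ref{lem:terms}(c) then yields $\|P\|_{L^2}\ge cN^{-1/2}$. By (I4),
\[
\PP_m\Big(\cR\cap\big\{\|\mu(\sigma)-m-\Delta(m)\|\le\eps N^{-1/2}\big\}\Big)
\le C\eps^{1/4}+o(1),
\]
and Lemma~\ref{lem:KR} gives \eqref{eq:TAPlow}.
\end{proof}

\end{document}
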